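# All possible values of $h^1$, $h_1$ and of the pairing for Anderson t-motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grishkov and Logachev found an Anderson t-motive whose groups $H^1$ and $H_1$ have different ranks $h^1$, $h_1$. They asked which ranks, and which pairings between these groups, are possible. We answer this question for every $q$, all weights and every Jordan type of the nilpotent operator $N$. The answer consists of four inequalities and one condition on the elementary divisors of the pairing. Every non-uniformizable case is realized by a simple t-motive with algebraic coefficients. For example, a pure t-motive of rank 4 and dimension 2 with $N=0$ has $(h^1,h_1)=(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$ or $(4,4)$, and all five pairs occur.

## 0. Statement of the problem.

Let $\mathbb C_\infty$ be the completed algebraic closure of $\mathbb F_q((1/\theta))$, and let $R=\mathbb F_q[T]$. An Anderson t-motive $M$ over $\mathbb C_\infty$, of rank $r$ and dimension $n$, has a cohomology group $H^1(M)$ and a homology group $H_1(M)$. They are free $R$-modules of ranks $h^1,h_1\le r$, related by a pairing
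$$\pi: H_1(M)\otimes_R H^1(M)\to R.$$

**Theorem 0.1.** (Anderson, [AN]; [G], 5.9.14). *If one of $h^1,h_1$ equals $r$, then so does the other, and $\pi$ is perfect.*

Such $M$ are called uniformizable. Much less is known about the other t-motives. The calculations of [GL21], [EGL] concern the t-motives $M(A,N)$ of rank $2n$ given by
$$Te_*=(\theta I_n+N)e_*+A\tau e_*+\tau^2e_*, \tag{0.1.1}$$
where $A,N$ are $n\times n$ matrices and $N$ is nilpotent. The main result of Grishkov and Logachev ([GL21], Theorems 4.1, 4.7) is an example with $q=n=2$, $N=0$, $h^1=0$, $h_1=1$. Ehbauer, Grishkov and Logachev treated many more matrices $A$ for $n=2$, $N=0$. They met only the values $h^1=0,1,4$, and asked whether 2 and 3 occur ([EGL], 3.6).

Let $c$ be the rank of $\pi$, and let $d_1\mid\dots\mid d_c$ be its non-zero elementary divisors, taken monic. The triple $(H^1,H_1,\pi)$ is determined up to isomorphism by
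$$\operatorname{inv}(M)=(h^1,h_1;d_1,\dots,d_c).$$
By a *tuple* we mean any collection of this shape with $0\le c\le\min(h^1,h_1)$.

**Question 0.2.** *Which tuples are of the form $\operatorname{inv}(M)$?*

This contains Question 0.3 of [GL21]. It also contains the problem of [GL21], 6.6, which asks for all quadruples $(r,h^1,h_1,c)$ of pure t-motives with $N=0$. It is suggested there that for $r\ge4$ the only restrictions in the non-uniformizable case are $h^1,h_1<r$ and $c\ge h^1+h_1-r$. We shall see that there are others.

**0.3.** We answer Question 0.2 for each type of t-motives separately. The *type* $(w,\mu)$ of $M$ consists of its weights $w_1\ge\dots\ge w_r$ and of the sizes $\mu_1\le\dots\le\mu_r$ of the Jordan blocks of $N$, completed by zeros (see 1.3). The t-motive is pure if all $w_i$ are equal.

Abstractly, a type is a pair of such sequences with the same sum $n$, where the $\mu_i$ are non-negative integers, the $w_i$ are positive rationals, and $W(j):=w_1+\dots+w_j$ is an integer whenever $w_j>w_{j+1}$. Put
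$$P(j)=\sum_{i\le j}(w_i-\mu_i),\qquad J=\{j\ :\ P(j)\ge1\}.$$
The function $P$ is concave and $P(0)=P(r)=0$. Hence $J$ is either empty or an interval of integers $[\alpha,\beta]\subset[1,r-1]$.

**Theorem 0.4.** *Let $q$ be arbitrary and let $(w,\mu)$ be a type.*

*(a) All t-motives of this type are uniformizable if and only if $J$ is empty.*

*(b) Let $J=[\alpha,\beta]$ be non-empty. A tuple equals $\operatorname{inv}(M)$ for a non-uniformizable t-motive $M$ of this type if and only if*
$$h^1\le\beta-1,\qquad h_1\le r-\alpha-1,\qquad c\le\beta-\alpha,\qquad h^1+h_1-c\le r-2, \tag{0.4.1}$$
$$d_i=1\quad\text{for all } i\le h^1+h_1-r. \tag{0.4.2}$$

*(c) In (b), $M$ can be chosen simple and defined over a finite extension of $\mathbb F_q(\theta)$.*

Here simple means that $M$ has no $\tau$-stable submodule of rank different from $0$ and $r$. The theorem gives the following solution to the problem of [GL21], 6.6.

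**Corollary 0.5.** *Let $r\ge4$ and $0\le c\le\min(h^1,h_1)$. Put $\epsilon=0$ for even $r$ and $\epsilon=1$ for odd $r$. A non-uniformizable pure t-motive with $N=0$ and these $r,h^1,h_1,c$ exists if and only if*
$$\max(h^1,h_1)\le r-3,\quad \min(h^1,h_1)\le r-3-\epsilon,\quad c\le r-4-\epsilon,\quad h^1+h_1-c\le r-2 .$$

Finally, the t-motives (0.1.1) already realize all tuples allowed for their types (Theorem 5.1).

**Structure of the paper.** Section 1 contains definitions and two standard lemmas. In Section 2 we prove that (0.4.1), (0.4.2) are necessary, using the classification of $\sigma$-bundles by Hartl and Pink. In Section 3 we construct affine equations with prescribed invariants. They do not involve $\theta$. In Section 4 we deform them into t-motives of a given type, and in Section 5 into t-motives (0.1.1). The Appendix contains the proof of Corollary 0.5 and other particular cases.

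## 1. Definitions.

**1.1.** The absolute value of $\mathbb C_\infty$ satisfies $|\theta|>1$. For a series $z$ in $T$, or a matrix of series, the twist $z^{(k)}$ is obtained by raising all coefficients to the power $q^k$. The ring $\mathbb C_\infty\{T\}$ consists of the power series whose coefficients tend to 0. For a matrix over this ring, $\|\cdot\|$ is the largest absolute value of a coefficient. Put
$$s=1-T/\theta,\qquad \Omega=\prod_{i\ge0}s^{(i)}.$$
The function $\Omega$ is entire, has no zeros in $|T|<|\theta|$, and satisfies $\Omega=s\,\Omega^{(1)}$.

**1.2.** Let $M$ be a free $\mathbb C_\infty[T]$-module of rank $r$ with an additive map $\tau$ such that $\tau(zm)=z^{(1)}\tau(m)$. If $f_*$ is a column of basis elements, the matrix $Q$ of $M$ is defined by $\tau f_*=Qf_*$. We call $M$ a *$\tau$-module* if $\det Q\in\mathbb C_\infty^*\,s^n$ for some $n\ge0$. A *t-motive* is a $\tau$-module which is finitely generated over $\mathbb C_\infty\{\tau\}$. It is then free of rank $n$ over this ring ([AN]).

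For any $\tau$-module we use the formulas (1.6.1), (1.6.2), (1.7.4) of [GL21]:
$$H^1=\{Y:\ Y^{(1)}Q=Y\},\qquad H_1=\{X:\ X^{(1)}=QX\},\qquad \pi(X,Y)=YX.$$
Here $Y$ is a row and $X$ is a column over $\mathbb C_\infty\{T\}$. We also write $H^1(Q)$, $H_1(Q)$, $\operatorname{inv}(Q)$. Twisting the solutions shows that $\operatorname{inv}(Q^{(k)})=\operatorname{inv}(Q)$ for all $k\in\mathbb Z$. There is an isomorphism
$$H_1(Q)\to H^1\big(s^n(Q^t)^{-1}\big),\qquad X\mapsto\Omega^nX^t. \tag{1.2.1}$$

Elements of $H^1$ that are independent over $R$ are independent over $\mathbb C_\infty\{T\}$ ([P], Lemma 3.3.7; [GL21], Lemma 1.5.4.1). Take a maximal independent system and one of its non-zero maximal minors $z$. By Cramer's rule, the coordinates of all elements of $H^1$ in this system lie in $\mathbb F_q(T)\cap z^{-1}\mathbb C_\infty\{T\}$, which is a finitely generated $R$-module. So $H^1$ and $H_1$ are free of rank $\le r$ for every $\tau$-module.

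**1.3.** The numbers $\mu_1\le\dots\le\mu_r$ are defined by the condition that the $s^{\mu_i}$ are the elementary divisors of $Q$. Thus the non-zero $\mu_i$ are the sizes of the Jordan blocks of $N=T-\theta$ on $M/\tau M$.

By the Dieudonné–Manin theorem, for some $e\ge1$ the space $M\otimes\mathbb C_\infty((1/T))$ has a basis $v_i$ with $\tau^ev_i=T^{ew_i}v_i$. The numbers $w_1\ge\dots\ge w_r$ are the *weights* of $M$. The polygon $W$ has integral vertices and $W(r)=n$. The matrix of $\tau^e$ is $Q_{[e]}:=Q^{(e-1)}\cdots Q^{(1)}Q$, so its exterior powers satisfy
$$\deg_T\Lambda^jQ_{[e]}=e\,W(j)+O(1)\qquad(e\to\infty). \tag{1.3.1}$$
A $\tau$-module is a t-motive if and only if all its weights are positive ([T], Theorem 5.3.1). We define $P$ and $J$ for all $\tau$-modules as in 0.3.

**Lemma 1.4.** *Let $f,\tau f,\dots,\tau^{r-1}f$ be a basis of $M\otimes\mathbb C_\infty((1/T))$, and let $\tau^rf+\sum_{j=1}^ra_j\tau^{r-j}f=0$. Then $W$ is the upper convex hull of $(0,0)$ and the points $(j,\deg a_j)$.*

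**Proof.** Let $V$ be this hull and $\lambda_1\ge\dots\ge\lambda_r$ its slopes. Adjoin a root of $T$ and use the basis $T^{V(j)}\tau^{r-j}f$, $j=1,\dots,r$. The matrix becomes $Q=\operatorname{diag}(T^{\lambda_j})\,U$. Here $U$ has entries of degree $\le0$, and its upper left $j\times j$ minor is $\pm a_jT^{-V(j)}$.

Hence $T^{-V(j)}\Lambda^jQ$ has degree $\le0$, and $W\le V$ by (1.3.1). If $j$ is a vertex of $V$, the value of this matrix at $T=\infty$ has exactly one non-zero row, and the diagonal entry of that row is non-zero. Products of its twists are therefore non-zero, so $W(j)=V(j)$. Since $W$ is concave, $W=V$. $\square$

The next lemma is the usual argument by successive approximation; compare [BH]. Put $\kappa(Q_0)=\max(\|Q_0\|,\|Q_0^{-1}\|)\ge1$.

**Lemma 1.5.** *Let $Q_0,Q$ be matrices of $\tau$-modules of the same rank, possibly with different $n$. If $\|Q-Q_0\|<\kappa(Q_0)^{-3}$, then $\operatorname{inv}(Q)=\operatorname{inv}(Q_0)$.*

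**Proof.** Let $\kappa=\kappa(Q_0)$. Put $\Delta_0=Q_0^{-1}(Q-Q_0)$ and $\Delta_{i+1}=Q_0^{-1}\Delta_i^{(1)}Q$. Then $\kappa^2\|\Delta_0\|<1$ and $\kappa^2\|\Delta_{i+1}\|\le(\kappa^2\|\Delta_i\|)^2$. So $U=I+\sum_i\Delta_i$ lies in $GL_r(\mathbb C_\infty\{T\})$, and it satisfies $Q_0U=U^{(1)}Q$. The maps $X\mapsto UX$, $Y\mapsto YU^{-1}$ identify the groups and the pairings. $\square$

## 2. Restrictions on $h^1$, $h_1$ and $\pi$.

In this section $M$ is any $\tau$-module, and $\mathcal A$ is the annulus $1<|T|<|\theta|$. Let the rows of a matrix $\mathcal Y$ be a basis of $H^1$, and the columns of a matrix $\mathcal X$ a basis of $H_1$.

**Lemma 2.1.** *The matrices $\mathcal Y$, $\mathcal X$ are holomorphic on $|T|<|\theta|$. They have ranks $h^1$, $h_1$ at every point of $\mathcal A$ and at every point of $\bar{\mathbb F}_q$.*

**Proof.** By (1.2.1) it suffices to treat $\mathcal Y$. First we show that it is entire, as in [ABP], Proposition 3.1.3. Let $Y=\sum Y_iT^i\in H^1$, $m=\max(1,\deg Q)$ and $0<\eta<1$. The equation for $Y$ gives $\|Y_i\|\le\|Q\|\max_{0\le j\le m}\|Y_{i-j}\|^q$. Since $Y_i\to0$, for large $i$ we get $\|Y_i\|\le\eta\max_{1\le j\le m}\|Y_{i-j}\|$. So the radius of convergence is at least $\eta^{-1/m}$, and $\eta$ is arbitrary.

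The row $Z$ of maximal minors of $\mathcal Y$ is entire and non-zero, and $Z=Z^{(1)}\Lambda^{h^1}Q$. Suppose that $Z(t)=0$ with $t\in\mathcal A$. As $Q(t)$ is invertible, $Z^{(1)}(t)=0$, that is, $Z(t^{1/q})=0$. Repeating this, we get infinitely many zeros in a bounded disc, which is impossible.

Let $t\in\bar{\mathbb F}_q$ have minimal polynomial $\mathfrak p\in R$. If $Y\in H^1$ is divisible by $\mathfrak p$ over $\mathbb C_\infty\{T\}$, then $Y/\mathfrak p\in H^1$. So $H^1/\mathfrak pH^1$ embeds in $M/\mathfrak pM$. Invariant vectors that are independent over $\mathbb F_q$ are independent over $\mathbb C_\infty$. Hence $\mathcal Y$ defines an injection $(\mathbb C_\infty[T]/\mathfrak p)^{h^1}\to(\mathbb C_\infty[T]/\mathfrak p)^r$. Its component at $T=t$ is $\mathcal Y(t)$. $\square$

**2.2. The $\sigma$-bundle of $M$.** The use of $\sigma$-bundles for t-motives is known, see [HJ], Section 7. We define the bundle we need directly.

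On the disc $|T|<|\theta|^{q^i}$ take the free sheaf with basis $\tau^if_*=Q_{[i]}f_*$. The matrix $Q^{(i)}$ is invertible on this disc, so these sheaves glue to a vector bundle $\mathcal E$ on the rigid analytic affine line. It is a subsheaf of the analytification of $M$, and coincides with it on $|T|<|\theta|$. The semilinear map $\tau$ is bijective on $\mathcal E$.

The theorem of Hartl and Pink ([HP], Theorem 11.1) says that a vector bundle on $1<|T|<\infty$ with a bijective semilinear $\tau$ is a direct sum of blocks of the following form. A block of size $e$ and degree $\delta$, where $\gcd(e,\delta)=1$, has a basis with
$$\tau g_1=g_2,\quad\dots,\quad\tau g_{e-1}=g_e,\quad\tau g_e=T^\delta g_1 .$$
Let $g_*=Gf_*$ be the resulting basis of $\mathcal E$ on $1<|T|<\infty$, and $B$ the block diagonal matrix of $\tau$ in this basis. Then $G$ is holomorphic on $1<|T|<\infty$ and invertible on $\mathcal A$, and
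$$G^{(1)}Q=BG. \tag{2.2.1}$$

The next lemma is a version of Gardeyn's criterion of uniformizability (see [H], Remark 11.8).

**Lemma 2.3.** *If all blocks have degree 0, then $h^1=r$.*

**Proof.** In this case $\tau g_*=g_*$. Extend $\mathcal E$ to the projective line by taking $g_*$ as a basis on $1<|T|\le\infty$. By rigid GAGA the extension is algebraic. So for large $m$ its sections with a pole of order $\le m$ at $\infty$ form a finite-dimensional space which generates the fibre at $T=0$.

The map $\tau$ is a $q$-linear bijection of this space. By Lang's theorem the space has a $\tau$-invariant basis. The elements of this basis lie in $H^1$, and their values at 0 span $\mathbb C_\infty^r$. $\square$

The next lemma is an inequality of Mazur's type, close to the comparison of generic and special slopes in [K].

**Lemma 2.4.** *If some of the blocks have total size $j$ and total degree $\delta$, then $\delta\le P(j)$.*

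**Proof.** Let $Z\ne0$ be the row of $j\times j$ minors of the corresponding rows of $G$. By (2.2.1), $Z=\pm T^{-e\delta}Z^{(e)}\Lambda^jQ_{[e]}$ for every $e\ge1$.

Put $m=\mu_1+\dots+\mu_j$. Then $\Lambda^jQ=s^mQ'$ with a polynomial matrix $Q'$. So $Z$ is divisible by $(s\,s^{(1)}\cdots s^{(e-1)})^m$ for every $e$. Hence $Z'=Z/\Omega^m$ is holomorphic on $1<|T|<\infty$, and
$$Z'=\pm Z'^{(e)}\,T^{-e\delta}Q'_{[e]}. \tag{2.4.1}$$
By (1.3.1), $\deg Q'_{[e]}=eP(j)+O(1)$. Suppose that $\delta>P(j)$, and fix $e$ such that $T^{-e\delta}Q'_{[e]}$ has negative degree.

Write $Z'=\sum Z_iT^i$, and for $\rho>1$ put
$$\|Z'\|_\rho=\max_i\|Z_i\|\rho^i,\qquad \varphi(\rho)=\log\|Z'\|_\rho/\log\rho .$$
We have $\|Z'^{(e)}\|_{\rho^{q^e}}=\|Z'\|_\rho^{q^e}$. So (2.4.1) gives $\varphi(\rho^{q^e})\le\varphi(\rho)-\frac12$ for all large $\rho$, and therefore $\liminf_{\rho\to\infty}\varphi(\rho)=-\infty$. But any non-zero coefficient $Z_i$ gives $\liminf_{\rho\to\infty}\varphi(\rho)\ge i$. This is a contradiction. $\square$

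**Theorem 2.5.** *If $h^1<r$, then $J$ is non-empty and (0.4.1), (0.4.2) hold.*

**Proof.** A holomorphic function without zeros on $\mathcal A$ has one Laurent monomial that dominates on all of $\mathcal A$. Call its exponent the index of the function. The index is additive on products and unchanged by twisting, and the index of $s$ is 0. Taking determinants in (2.2.1), we see that the degrees of all blocks add up to 0.

Let $r_+,r_0,r_-$ be the total sizes of the blocks of positive, zero and negative degree. By Lemma 2.3, $r_+>0$ and $r_->0$. The positive blocks have total degree $\delta_+\ge1$. Applying Lemma 2.4 to the positive blocks, and then to the non-negative blocks, we get
$$r_+\in J,\qquad r_++r_0\in J. \tag{2.5.1}$$

For $Y\in H^1$ and $X\in H_1$ decompose, on $\mathcal A$, the row $YG^{-1}$ into parts $Y_+,Y_0,Y_-$ and the column $GX$ into parts $X_+,X_0,X_-$. By (2.2.1),
$$(YG^{-1})^{(1)}B=YG^{-1},\qquad (GX)^{(1)}=B\,GX.$$
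So in a block of size $e$ and degree $\delta$, each coordinate of $YG^{-1}$ satisfies $y=T^\delta y^{(e)}$, and each coordinate of $GX$ satisfies $x=T^{-\delta}x^{(e)}$.

For $y=\sum y_iT^i$ this means $y_{i+\delta}=y_i^{q^e}$. If $\delta<0$ and $y_i\ne0$, then $|y_{i+m|\delta|}|\to1$ as $m\to\infty$, which contradicts convergence on $\mathcal A$. If $\delta=0$, then $e=1$, and $y$ lies in the field $K_\infty:=\mathbb F_q((1/T))$. The same applies to $x$. Thus
$$Y_-=0,\qquad X_+=0,\qquad Y_0,\,X_0\in K_\infty^{r_0},\qquad \pi(X,Y)=Y_0X_0 .$$
Let $a_0$ be the dimension of the $K_\infty$-span of all $Y_0$, and $b_0$ that of all $X_0$. Then $a_0,b_0\le r_0$, and by Sylvester's inequality
$$a_0+b_0-r_0\le c\le r_0. \tag{2.5.2}$$

Multiply $\mathcal YG^{-1}$ on the left by a matrix in $GL_{h^1}(K_\infty)$ so that $h^1-a_0$ of its rows take the form $(Y_+,0,0)$. Such a matrix is invertible on $\mathcal A$ and is fixed by twisting. So these rows satisfy the same equation, and by Lemma 2.1 they are independent at every point of $\mathcal A$. Hence $h^1-a_0\le r_+$.

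If equality held, the determinant $u$ of the rows $Y_+$ would have no zeros on $\mathcal A$ and would satisfy $u=\pm T^{\delta_+}u^{(1)}$. Comparing indices gives $\delta_+=0$, which is false. The same argument applies to $G\mathcal X$. Therefore
$$h^1\le a_0+r_+-1,\qquad h_1\le b_0+r_--1. \tag{2.5.3}$$
From (2.5.1)–(2.5.3) we obtain
$$h^1\le r_++r_0-1\le\beta-1,\qquad h_1\le r-r_+-1\le r-\alpha-1,$$
$$c\le r_0\le\beta-\alpha,\qquad h^1+h_1-c\le r_++r_0+r_--2=r-2.$$

Finally, the matrix of $\pi$ is $\mathcal Y\mathcal X$. By Lemma 2.1 and Sylvester's inequality, it has rank at least $h^1+h_1-r$ at every point of $\bar{\mathbb F}_q$. So $d_i$ has no roots for $i\le h^1+h_1-r$. $\square$

## 3. Affine equations with given invariants.

**3.1.** Consider an operator
$$L=\tau^r+p_1\tau^{r-1}+\dots+p_r,\qquad p_j\in\mathbb C_\infty[T],\quad p_r\in\mathbb C_\infty^*.$$
Let $D(L)$ be the $\tau$-module with basis $f,\tau f,\dots,\tau^{r-1}f$ and relation $Lf=0$. It has $n=0$, so it is not a t-motive. We say that $L$ is *supported on* an interval if $\deg p_j\le1$ for $j$ in this interval and all other $p_j$ are constant.

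The group $H_1(D(L))$ is the module of solutions $x\in\mathbb C_\infty\{T\}$ of $Lx=0$. In the terminology of [GL21], these are the small solutions of an affine equation.

An element $\sum_jy_j\tau^{r-j}f$ is invariant if and only if $y_j=y_{j+1}^{(1)}-p_jy$ for all $j$, where $y=y_1^{(1)}$ and $y_{r+1}=0$. Eliminating the $y_j$, we identify $H^1(D(L))$ with the module of solutions $y\in\mathbb C_\infty\{T\}$ of Ore's adjoint equation
$$y+\sum_{j=1}^r(p_jy)^{(j)}=0. \tag{3.1.1}$$

We first count the solutions of equations in which $T$ occurs in one term only. A criterion for such an equation to have a non-zero solution is [GL21], Proposition 2.12.

**Lemma 3.2.** *Let $F=\sum u_i\tau^i\in\mathbb C_\infty\{\tau\}$ with $u_0\ne0$ and all $|u_i|\le1$. Suppose that $b$ is the least index with $|u_b|=1$, and let $k>b$. Then the module $\Lambda=\{x\in\mathbb C_\infty\{T\}:Fx=Tx^{(k)}\}$ satisfies $\dim_{\mathbb F_q}\Lambda/T\Lambda=b$.*

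**Proof.** For $x=\sum x_iT^i$ the equation reads $F(x_0)=0$, $F(x_i)=x_{i-1}^{q^k}$. If $|x_i|<1$, then $|x_{i-1}|<1$. So $|x_0|<1$ for every $x\in\Lambda$. The Newton polygon of $F$ shows that $F$ has exactly $q^b$ roots of absolute value $<1$.

Conversely, let $x_0$ be such a root. Since $|u_b|=1$, the Newton polygon of the $i$-th equation gives a root $x_i$ with $|x_i|^{q^b}\le|x_{i-1}|^{q^k}$. Then $|x_i|\le|x_{i-1}|^q$, so $x_i\to0$. Thus $x\mapsto x_0$ maps $\Lambda$ onto a group of order $q^b$. Its kernel is $T\Lambda$. $\square$

**Proposition 3.3.** *Let a tuple satisfy (0.4.1), (0.4.2), where $1\le\alpha\le\beta\le r-1$. Then it equals $\operatorname{inv}(D(L))$ for an operator $L$ of order $r$ supported on $[\alpha,\beta]$.*

**Proof.** Put
$$a=h^1-c,\quad b=h_1-c,\quad l=\max(\alpha,a+1),\quad m=r-c,\quad k=m-l.$$
The inequalities (0.4.1) give $[l,l+c]\subset[\alpha,\beta]$, $\ 0\le a<l$ and $0\le b<k$.

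*Step 1: zero pairing.* Choose $\varepsilon\in\mathbb C_\infty$ with $0<|\varepsilon|<1$. Let $\gamma$ be the leading coefficient of
$$\varepsilon\tau^m+\tau^{m-a}-T\tau^k+\tau^b+\varepsilon,$$
and let $L_1$ be this operator multiplied on the left by $\gamma^{-1}$. Let $Q_1$ be the matrix of $D(L_1)$. Lemma 3.2 gives $h_1(Q_1)=b$. After the substitution $y\mapsto\gamma y$, equation (3.1.1) becomes
$$\varepsilon y+y^{(a)}+y^{(m-b)}+\varepsilon^{q^m}y^{(m)}=Ty^{(l)}.$$
So Lemma 3.2 also gives $h^1(Q_1)=a$.

For $D(L_1)$ all $\mu_i$ are 0, and by Lemma 1.4 the polygon $W$ has vertices $(0,0)$, $(l,1)$, $(m,0)$. Its set $J$ is therefore $\{l\}$. By Theorem 2.5 the pairing of $D(L_1)$ is zero. If $c=0$, we take $L=L_1$. Assume now that $c>0$.

*Step 2: the elementary divisors.* Put $d=d_c$, and note that $\mathbb C_\infty\{T\}/d=\mathbb C_\infty[T]/d$. By Lang's theorem the columns $X$ over this ring with $X^{(1)}=Q_1X$ form a free $R/d$-module $E$ of rank $m$. Each $Y\in H^1(Q_1)$ defines a linear form $X\mapsto YX$ from $E$ to $R/d$. Let $E'$ be the common kernel of these forms. By Step 1, $E'$ contains the image of $H_1(Q_1)$. Let $E''$ be the quotient of $E'$ by this image.

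The module $E'$ is cut out by $a$ equations, and $E''$ is its quotient by a submodule with $b$ generators. The Smith normal form shows that $E''$ has a direct summand $(R/d)^{m-a-b}$. We have $m-a-b=c-(h^1+h_1-r)$, so by (0.4.2) at most $m-a-b$ of the $d_i$ differ from 1. Hence $\bigoplus_iR/d_i$ embeds in $E''$. So we can choose $X_1,\dots,X_c\in E'$ such that, for $z_i\in R$,
$$\sum z_iX_i=0\text{ in }E''\iff d_i\mid z_i\text{ for all }i. \tag{3.3.1}$$

Represent the $X_i$ by polynomial columns of degree $<\deg d$, and let $Z$ be the $m\times c$ matrix with these columns. Then $Z^{(1)}-Q_1Z=d\,\Gamma$ for a polynomial matrix $\Gamma$. The last row of $Q_1$ has degree 1 and its other rows are constant. Comparing degrees, we see that the last row of $\Gamma$ is a constant row $(g_1,\dots,g_c)$ and that its other rows vanish. Put
$$Q_2=\begin{pmatrix}Q_1&\Gamma\\0&I_c\end{pmatrix}.$$

A column $\binom Xz$ over $\mathbb C_\infty\{T\}$ lies in $H_1(Q_2)$ if and only if $z\in R^c$ and $dX-Zz\in H_1(Q_1)$. By (3.3.1) the possible $z$ form the module $\bigoplus_id_iR$. So $h_1(Q_2)=b+c$.

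For $Y\in H^1(Q_1)$ the row $YZ/d$ has entries in $\mathbb C_\infty\{T\}$, because $X_i\in E'$. A row $(Y,y)$ lies in $H^1(Q_2)$ if and only if $Y\in H^1(Q_1)$ and $y':=y+YZ/d\in R^c$. So $h^1(Q_2)=a+c$.

By Step 1 the pairing of these elements is
$$YX+yz=Y(dX-Zz)/d+y'z=y'z.$$
Its non-zero elementary divisors are $d_1,\dots,d_c$. Thus $\operatorname{inv}(Q_2)$ is the given tuple.

*Step 3: a single equation.* By Lemma 1.5 we may change the $g_i$ slightly, so we assume that they are independent over $\mathbb F_q$. The $\tau$-module with matrix $Q_2$ has a basis $f,\dots,\tau^{m-1}f,v_1,\dots,v_c$ with $\tau v_i=v_i$ and $L_1f=v:=\sum g_iv_i$.

The Moore determinant of the $g_i$ is non-zero ([G], Section 1.3). So $v,\tau v,\dots,\tau^{c-1}v$ span the same $\mathbb C_\infty$-space as the $v_i$. Hence $f,\tau f,\dots,\tau^{r-1}f$ is a basis of the $\tau$-module.

Let $u\in\mathbb C_\infty\{\tau\}$ be the monic operator of order $c$ whose kernel is $\sum\mathbb F_qg_i$. Its constant term is non-zero, and $uv=0$. So our $\tau$-module is $D(L)$ with $L=uL_1$. The terms of $L$ containing $T$ are $-Tu\gamma^{-1}\tau^k$. They involve only $\tau^k,\dots,\tau^{k+c}$, so $L$ is supported on $[l,l+c]$. $\square$

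## 4. t-motive corresponding to an affine equation.

Let $(w,\mu)$ be a type with non-empty $J=[\alpha,\beta]$.

**Theorem 4.1.** *Let $L$ be an operator of order $r$ supported on $J$. There is a simple t-motive $M$ of type $(w,\mu)$, defined over a finite extension of $\mathbb F_q(\theta)$, with $\operatorname{inv}(M)=\operatorname{inv}(D(L))$.*

**Proof.** Let $Q_0$ be the matrix of $D(L)$ and $\kappa=\kappa(Q_0)$. Replacing $Q_0$ by $Q_0^{(-i)}$ preserves the invariants and replaces $\kappa$ by $\kappa^{1/q^i}$. So we may assume that $\kappa^4<|\theta|$.

We have $P(j)\ge0$ for all $j$ and $P(j)\ge1$ on $J$. Hence $\deg p_j\le\lfloor P(j)\rfloor$. The algebraic closure $\bar K$ of $\mathbb F_q(\theta)$ is dense in $\mathbb C_\infty$, so we can choose $p'_j\in\bar K[T]$ with
$$\deg p'_j=\lfloor P(j)\rfloor,\qquad\|p'_j-p_j\|<\kappa^{-3}. \tag{4.1.1}$$
In particular, $p'_r$ is a non-zero constant. Define $M$ by
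$$\tau f_i=s^{\mu_{r+1-i}}f_{i+1}\quad(1\le i<r),\qquad \tau f_r=-s^{\mu_1}\sum_{j=1}^rp'_jf_{r+1-j}. \tag{4.1.2}$$

*The invariants.* The matrix of $M$ is $Q=\operatorname{diag}(s^{\mu_r},\dots,s^{\mu_1})\,Q'$, where $Q'\in GL_r(\mathbb C_\infty[T])$ is obtained from $Q_0$ by replacing $p_j$ by $p'_j$. We have $\|Q'-Q_0\|<\kappa^{-3}$ and $\|Q-Q'\|\le\kappa/|\theta|<\kappa^{-3}$. By Lemma 1.5, $\operatorname{inv}(M)=\operatorname{inv}(D(L))$.

*The type.* The elementary divisors of $Q$ are the $s^{\mu_i}$. Put $\nu_0=1$ and $\nu_i=\nu_{i-1}^{(1)}s^{\mu_{r+1-i}}$. Then $\tau^if_1=\nu_if_{i+1}$ for $i<r$, and
$$\tau^rf_1+\sum_{j=1}^rp'_j\,\frac{\nu_r}{\nu_{r-j}}\,\tau^{r-j}f_1=0.$$
The $j$-th coefficient has degree $\lfloor P(j)\rfloor+\mu_1+\dots+\mu_j=\lfloor W(j)\rfloor$. The vertices of $W$ are integral, so the upper convex hull of the points $(j,\lfloor W(j)\rfloor)$ is $W$. By Lemma 1.4 the weights of $M$ are the $w_i$. They are positive, so $M$ is a t-motive.

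*Simplicity.* We refine the choice (4.1.1). The absolute value of $\mathbb F_q(\theta)$ has a second extension $|\cdot|'$ to $\bar K$, because the place $\infty$ splits in the extension given by $x^2-x=1/\theta$. By the approximation theorem for $|\cdot|$ and $|\cdot|'$, we may require in addition that the $p'_j$ are integral for $|\cdot|'$ and reduce to the coefficients of
$$\bar L=\tau^r-T\tau^{r-\alpha}+1 .$$
Extend the valuation ring of $|\cdot|'$ to a valuation ring of $\mathbb C_\infty$, with algebraically closed residue field $\mathfrak k$. Take its Gauss extension to $\mathbb C_\infty(T)$, with residue field $\mathfrak k(T)$. Since $s$ reduces to 1, $Q$ reduces to the matrix of the module $\bar D=D(\bar L)$ over $\mathfrak k[T]$. A $\tau$-stable subspace of $M\otimes\mathbb C_\infty(T)$ reduces to a $\tau$-stable subspace $V$ of $\bar D\otimes\mathfrak k(T)$ of the same dimension.

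The map $\tau$ is bijective on $\bar D$, hence also on $V$, and $Tf=(\tau^\alpha+\tau^{\alpha-r})f$. So $f$ generates $\bar D$ over $\mathfrak k\{\tau,\tau^{-1}\}$. If $V\ne0$, then $\bar D/(\bar D\cap V)$ is the quotient of this ring by a non-zero left ideal, so it has finite dimension over $\mathfrak k$. It is also torsion-free over $\mathfrak k[T]$. Hence it is zero, and $V$ is the whole space. $\square$

**4.2. End of the proof of Theorem 0.4.** Theorem 2.5 gives the necessity in (b), and shows that all t-motives of a type with empty $J$ are uniformizable. Proposition 3.3 and Theorem 4.1 give the sufficiency in (b), and (c). The t-motives obtained are not uniformizable, since $h^1\le\beta-1<r$. If $J$ is non-empty, the tuple with $h^1=h_1=c=0$ satisfies (0.4.1), (0.4.2). This completes (a). $\square$

## 5. The t-motives $M(A,N)$.

Let $n\ge2$ and $r=2n$. For the matrix $Q$ of $M(A,N)$ in the basis $e_*,\tau e_*$, the matrix $T^{-1}Q^{(1)}Q$ is invertible over $\mathbb C_\infty[[1/T]]$. So all weights are $\frac12$. Hence $P(1)=\frac12$, $P(2)=1$, $P(2n-2)=\mu_r+\mu_{r-1}-1\ge1$ and $P(2n-1)=\mu_r-\frac12$. This gives
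$$J=[2,2n-2]\ \text{ if }N=0,\qquad J=[2,2n-1]\ \text{ if }N\ne0 .$$

**Theorem 5.1.** *Fix a conjugacy class of nilpotent $n\times n$ matrices. Every tuple satisfying (0.4.1), (0.4.2) for the corresponding $J$ equals $\operatorname{inv}(M(A,N))$ for some $A$ and some $N$ in this class.*

**Proof.** Take $L$ from Proposition 3.3. We first write $D(L)$ in another basis. Let $E_{ij}$ be the $n\times n$ matrix units, $S=\sum_{i<n}E_{i,i+1}$, and $S_1=S+\lambda E_{nn}$ with $\lambda\in\mathbb C_\infty$. For an $n\times n$ matrix $K$ over $\mathbb C_\infty[T]$ put
$$Q_0=\begin{pmatrix}S_1&E_{n1}\\K&S\end{pmatrix}.$$
If $\tau f_*=Q_0f_*$, then $f_1,\tau f_1,\dots,\tau^{2n-1}f_1$ is a basis, and $f_1$ is killed by
$$\tau^{2n}-\tau^n\lambda\,\tau^{n-1}-\sum_{i,j}\tau^{n-i}K_{ij}\,\tau^{j-1}.$$
Here $\lambda$ contributes to $p_1$, and $K_{ij}$ contributes to $p_{n+i-j+1}$. The entries with $i<n$, $j>1$ reach all indices in $[2,2n-2]$. The entry $K_{n-1,1}$ reaches $2n-1$, and $K_{n1}$ reaches $2n$. So we can obtain the given $L$ with
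$$K=B+T\Gamma,\qquad \Gamma=\begin{pmatrix}v&G\\0&0\end{pmatrix}.$$
Here $B$ is a constant matrix, $G$ is a constant square matrix of size $n-1$, and $v$ is a constant column, equal to 0 if the given class is zero. By Lemma 1.5 we may change $G$ slightly and assume that it is invertible.

Put
$$N_0=\begin{pmatrix}0&0\\-G^{-1}v&0\end{pmatrix},\qquad B'=B(I+N_0)^{-1},$$
where only the first column of $N_0$ can be non-zero. Then $N_0^2=0$. Applying an inverse twist to $\lambda,B,G,v$, we may assume that $\kappa=\kappa(Q_0)$, $\|G^{-1}\|$ and $\|B'\|$ are all less than $|\theta|^{1/4}$.

Now define
$$F=\begin{pmatrix}0&\theta^{-1}G^{-1}\\1&0\end{pmatrix},\qquad C=B'-\theta\Gamma,\qquad Q=\begin{pmatrix}S_1&F\\SF^{-1}S_1+C(sI+N_0)&S\end{pmatrix}.$$
Block multiplication gives
$$SF^{-1}=\begin{pmatrix}\theta G&0\\0&0\end{pmatrix},\qquad SF^{-1}S_1=\begin{pmatrix}0&\theta G\\0&0\end{pmatrix}=\theta\,\Gamma(I+N_0).$$
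So the lower left block of $Q$ equals $B+T\Gamma-(T/\theta)B'$. Therefore
$$\|Q-Q_0\|\le|\theta|^{-1}\max(\|G^{-1}\|,\|B'\|)<\kappa^{-3}.$$

This strict inequality survives small changes of $C$ and $N_0$ in the definition of $Q$. We make $C$ invertible. If the given class is zero, then $N_0=0$. Otherwise we move $N_0$ into the given class. This is possible because $N_0$ is nilpotent of rank $\le1$, and rescaling the entries of a Jordan form shows that such a matrix lies in the closure of every non-zero nilpotent class. Now $\det Q=\pm\det F\det C\cdot s^n$, and Lemma 1.5 gives $\operatorname{inv}(Q)=\operatorname{inv}(Q_0)$.

Let $e_*,e'_*$ be the two halves of the basis of the $\tau$-module with matrix $Q$. Then $e'_*=F^{-1}(\tau e_*-S_1e_*)$, so $e_*,\tau e_*$ is also a basis. The second block row of $Q$ reads
$$\tau e'_*=C(sI+N_0)e_*+SF^{-1}\tau e_*.$$
Solving for $Te_*$, we get
$$Te_*=\theta(I+N_0)e_*+A_1\tau e_*+A_2\tau^2e_*$$
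with constant matrices $A_1$ and $A_2=-\theta\,C^{-1}(F^{(1)})^{-1}$. By Lang's theorem there is $H\in GL_n(\mathbb C_\infty)$ with $A_2H^{(2)}=H$. The column $H^{-1}e_*$ satisfies (0.1.1) with $N=\theta H^{-1}N_0H$, which lies in the given class. $\square$

## 6. Appendix.

**6.1. Pure t-motives with $N=0$; proof of Corollary 0.5.** Here $w_i=n/r$, and $\mu$ consists of $r-n$ zeros and $n$ ones. So
$$P(j)=\tfrac1r\min\big(jn,\ (r-j)(r-n)\big).$$
Its maximum is $n(r-n)/r$. Hence $J$ is non-empty exactly when $2\le n\le r-2$. This agrees with the known uniformizability of Drinfeld modules and of their duals ([GL07], Corollary 8.4). For $2\le n\le r-2$, Theorem 0.4 applies with
$$\alpha=\Big\lceil\frac rn\Big\rceil,\qquad\beta=r-\Big\lceil\frac r{r-n}\Big\rceil .$$

The conditions (0.4.1) become weaker when $J$ grows. We always have $J\subset[2,r-2]$. For even $r$, equality holds at $n=r/2$. For odd $r$ we have $J\subset[3,r-2]$ if $n<r/2$, and $J\subset[2,r-3]$ if $n>r/2$. Equality holds at $n=(r-1)/2$ and $n=(r+1)/2$ respectively. Substituting these intervals in (0.4.1) and taking all $d_i=1$, we get Corollary 0.5. $\square$

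**6.2. When is $h^1=h_1$?** All t-motives of a given type satisfy $h^1=h_1$ if and only if $J$ is empty or $r=2$. Indeed, for $r=2$ the inequalities (0.4.1) force $h^1=h_1=0$. If $r\ge3$ and $J$ is non-empty, then $\beta\ge2$ or $\alpha\le r-2$. So one of the pairs $(h^1,h_1)=(1,0)$, $(0,1)$ occurs.

**6.3. Small ranks.** In all three cases below $N=0$.

(a) For pure t-motives with $r=4$, $n=2$ we have $J=\{2\}$. The non-uniformizable ones have $h^1,h_1\le1$ and $\pi=0$. All four pairs occur among the $M(A,0)$, for every $q$. The values $h^1=2,3$ do not occur, which answers the question of [EGL], 3.6.

(b) For $r=3$, $n=2$ the only non-pure type is $w=(1,\frac12,\frac12)$, $\mu=(0,1,1)$, and it has $J=\{1\}$. So non-uniformizable t-motives of rank 3 and dimension 2 exist, and their pairs $(h^1,h_1)$ are exactly $(0,0)$ and $(0,1)$. Their existence was asked about in [GL24], 4.3.

(c) For pure t-motives with $r=6$, $n=3$ we have $J=[2,4]$. Every element of $R$, including 0 and 1, is the $1\times1$ matrix of $\pi$ for some $M(A,0)$ with $h^1=h_1=1$. So all three possibilities listed in [GL21], Question 0.3(b) occur.

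**6.4. Further research.** Our examples are defined over finite extensions of $\mathbb F_q(\theta)$. We have not determined which tuples occur over $\mathbb F_q(\theta)$ itself, and we have not treated coefficient rings other than $\mathbb F_q[T]$.

## References

[ABP] G. W. Anderson, W. D. Brownawell, M. A. Papanikolas, Determination of the algebraic relations among special $\Gamma$-values in positive characteristic. Ann. of Math. 160 (2004), 237–313.

[AN] G. W. Anderson, $t$-motives. Duke Math. J. 53 (1986), 457–502.

[BH] G. Böckle, U. Hartl, Uniformizable families of $t$-motives. Trans. Amer. Math. Soc. 359 (2007), 3933–3972.

[EGL] S. Ehbauer, A. Grishkov, D. Logachev, Calculation of $h^1$ of some Anderson t-motives. J. Algebra Appl. 21 (2022), Paper No. 2250017. arXiv:2006.00316.

[G] D. Goss, Basic structures of function field arithmetic. Springer, Berlin, 1996.

[GL07] A. Grishkov, D. Logachev, Duality of Anderson t-motives. arXiv:0711.1928.

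[GL21] A. Grishkov, D. Logachev, $h^1\ne h_1$ for Anderson t-motives. J. Number Theory 225 (2021), 59–89. arXiv:1807.08675.

[GL24] A. Grishkov, D. Logachev, Non-injectivity of the lattice map for non-mixed Anderson t-motives, and a result towards its surjectivity. arXiv:2405.17162.

[H] U. Hartl, Uniformizing the stacks of abelian sheaves. arXiv:math/0409341.

[HJ] U. Hartl, A.-K. Juschka, Pink's theory of Hodge structures and the Hodge conjecture over function fields. arXiv:1607.01412.

[HP] U. Hartl, R. Pink, Vector bundles with a Frobenius structure on the punctured unit disc. Compositio Math. 140 (2004), 689–716.

[K] K. S. Kedlaya, Slope filtrations revisited. Doc. Math. 10 (2005), 447–525.

[P] M. A. Papanikolas, Tannakian duality for Anderson–Drinfeld motives and algebraic independence of Carlitz logarithms. Invent. Math. 171 (2008), 123–174.

[T] L. Taelman, Artin $t$-motifs. J. Number Theory 129 (2009), 142–157.
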